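# Two dichotomies for the Distance Identifying Set meta-problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identifying Code, Locating Dominating Set and Metric Dimension all ask for a few landmarks whose distances tell the vertices of a graph apart. Barbero, Isenmann and Thiebaut gathered such problems into the Distance Identifying Set meta-problem. They proved lower bounds for two families of its problems and asked which non-local ones are W[2]-hard.

In this article, we classify the problems defined by a *rule*, that is, by the set of pairs of distances that a landmark can tell apart. With $k$ denoting the solution size, we prove that:

- every rule gives a problem that is polynomial or NP-complete, according to an explicit criterion;
- every semilinear rule gives a problem that has a kernel of size $2^{O(k)}$ or is W[2]-complete, according to a decidable criterion;
- a single pair $\{i,i+1\}$ with $i\ge1$ forces logarithmic inapproximability and, under ETH, excludes running times $2^{o(n)}$ and $2^{o(k^2)}n^{O(1)}$;
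- every local problem has a bipartite planar local gadget, which answers another question of the same authors.

## 1 Introduction and Related Works

In a distance identification problem, one looks for a small set $X$ of vertices such that any two vertices $u,v$ are distinguished by some $w\in X$. Apart from a domination requirement, the classical problems differ only in the meaning of "distinguished":

- **$r$-Identifying Code ($r$-IC):** exactly one of $d(w,u)$ and $d(w,v)$ is at most $r$.
- **$r$-Locating Dominating Set ($r$-LD):** the same condition holds, or $w\in\{u,v\}$.
- **Metric Dimension (MD):** $d(w,u)\ne d(w,v)$.

A landmark could also measure distances coarsely, modulo an integer, or only within certain ranges. The Distance Identifying Set (DIS) meta-problem of Barbero, Isenmann and Thiebaut [3] covers all these cases. We determine how its complexity depends on what a landmark can measure.

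**Known results.** Charon, Hudry and Lobstein [8] proved that $r$-IC and $r$-LD are NP-hard for every $r$. Counting neighborhoods gives exponential kernels for both. In contrast, Hartung and Nichterlein [11] proved that MD is W[2]-complete. MD is also NP-hard on graphs of bounded treewidth [14], and even of treewidth two [4].

The generic reductions of [3] apply to the *1-layered* problems and to those *local* problems that have a suitable gadget. They give NP-hardness, an ETH lower bound of $2^{\Omega(n)}$, and no $2^{O(k)}n^{O(1)}$ algorithm unless W[2] = FPT. That paper ends with three questions.

1. Does a local gadget always exist?
2. Can local problems be solved in time $k^{O(k)}n^{O(1)}$?
3. Which non-local problems are W[2]-hard?

The second question has a negative answer for 1-LD. Improving on [6], Chakraborty, Foucaud, Majumdar and Tale [7] excluded time $2^{o(k^2)}n^{O(1)}$ under ETH. For the kernelization of 1-IC, see [2]. On the third question, [3] announces W[2]-hardness for a narrow, unspecified family containing MD. We know of no earlier classification.

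**Our contributions.** We answer the first question positively, the second negatively for every local problem (under ETH), and the third for every semilinear rule. The table summarizes the classification; its terms are defined in Section 2.

| Rule and domination radius $r$ | Classical complexity (all rules) | Parameter $k$ (semilinear rules) |
|---|---|---|
| degenerate | polynomial | polynomial |
| far-sighted, with $r=\infty$ | NP-complete | W[2]-complete |
| all other cases | NP-complete | kernel of size $2^{O(k)}$ |

The main difficulty is that a weak rule may fail to identify the usual gadgets. Suppose that a landmark detects only differences equal to 1 or divisible by 3. Then a graph with a pendant path of length two has no solution at all. Nevertheless, this problem is W[2]-complete.

We therefore build our instances on a torus with a polyhedral norm. The facets of the norm are chosen so that a constant number of landmarks see every two positions with a detectable difference. The Hitting Set instance is then encoded by shortcuts that these landmarks cannot notice.

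Three ideas are borrowed. The encoding of a set by two near-twins and the use of binary labels follow [3]. The plan of letting boundedly many landmarks resolve all but some designated pairs follows [11].

Section 2 states the results and proves the upper bounds. Section 3 builds the torus graphs. Section 4 supplies the gadgets and proves the main theorems.

## 2 Distance Rules and Related Concepts

### 2.1 Preliminaries

**Notations.** Graphs are finite, simple and undirected. The order of $G$ is $|G|$ and its independence number is $\alpha(G)$. Vertices in different components are at distance $\infty$. A set is *$r$-dominating* if every vertex is at a finite distance at most $r$ from it; here $r$ is a positive integer or $\infty$. A vertex $w$ *resolves* $u$ and $v$ if $d(w,u)\ne d(w,v)$. We write $[n]=\{1,\dots,n\}$. The Cartesian product is denoted by $\square$; distances in it are sums of distances in the factors.

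**The Hitting Set problem.** An instance consists of non-empty sets $S_1,\dots,S_m\subseteq[n]$ and an integer $k$. We write $\tau$ for the least size of a set meeting every $S_j$, and ask whether $\tau\le k$.

**Theorem 1 (known).**

1. Hitting Set is W[2]-complete [10]. Under ETH, it has no $g(k)(n+m)^{o(k)}$ algorithm for any computable $g$ [9].
2. For some $c>0$, approximating $\tau$ within $c\log(n+m)$ is NP-hard [15].
3. Under ETH, Hitting Set has no $2^{o(n+m)}$ algorithm [12].
4. A 3-SAT formula with $\nu$ variables reduces, in time $2^{O(\sqrt\nu)}$, to an instance with $k+\log(n+m)=O(\sqrt\nu)$.

The last item is the standard grouping argument. Split the variables into $k=\lceil\sqrt\nu\rceil$ groups of size at most $k$. The elements are the assignments of single groups. Each group gives the set of its assignments, and each clause gives the set of elements that satisfy it.

### 2.2 The meta-problem and its rules

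Following [3], a *distance identifying function* $f$ specifies, for every graph, whether a vertex $w$ *distinguishes* a pair $\{u,v\}$. The only requirement is that $w$ must resolve every pair it distinguishes.

A *solution* of $(f,r)$-DIS is an $r$-dominating set containing a distinguishing vertex for every pair. We write $\operatorname{opt}(G)$ for the least size of a solution, or $\infty$ if there is none. The decision problem asks whether $\operatorname{opt}(G)\le k$.

The problem is *$r$-local*, for finite $r$, if $w$ distinguishes $u,v$ whenever exactly one of them is within distance $r$ of $w$, and never does so when neither is. It is *1-layered* if $w$ distinguishes all resolved pairs that meet its closed neighborhood.

**Definition 1 (rule).** A *rule* is a set $R$ of two-element subsets of $\mathbb N\cup\{\infty\}$, with membership decidable in polynomial time on unary inputs. Under the function $f_R$, a vertex $w$ distinguishes $u,v$ when $\{d(w,u),d(w,v)\}\in R$. A function $f$ *contains* $R$ if it distinguishes whenever $f_R$ does.

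A rule is *semilinear* if the set of integer pairs $(i,t)$ with $t\ge1$ and $\{i,i+t\}\in R$ is defined by a Boolean combination of linear inequalities and congruences with integer coefficients. The rules of $r$-IC, $r$-LD and MD are semilinear.

**Definition 2 (degenerate rule).** The *resolution* of $R$ is
$$t(R)=\min\{j-i:\ 1\le i<j<\infty,\ \{i,j\}\in R\},$$
with $\min\emptyset=\infty$. The rule is *degenerate* if $t(R)=\infty$, or if $\{0,s\}\notin R$ for some $1\le s<t(R)$.

**Definition 3 (far-sighted rule).** A rule $R$ is *far-sighted* if there is an integer $p\ge1$ with the following property. For every $t\in\{1\}\cup\{p,2p,3p,\dots\}$ and every integer $i\ge pt$,
$$\{i+s,\ i+s+t\}\in R\quad\text{for some }s\in\{0,\dots,p-1\}.$$

**Definition 4 (sharp function).** A function is *sharp* if it contains the rule $\{\{i,i+1\}\}$ for some $i\ge1$.

The functions of local and of 1-layered problems are all sharp.

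### 2.3 Detailed Classification

**Theorem 2.** For every rule $R$ and every $r$, the problem $(f_R,r)$-DIS is polynomial if $R$ is degenerate, and NP-complete otherwise.

**Theorem 3.** Let $R$ be semilinear. If $r=\infty$ and $R$ is far-sighted, then $(f_R,r)$-DIS is W[2]-complete. Otherwise it has a kernel of size $2^{O(k)}$ and is solvable in time $2^{O(k^2)}+|G|^{O(1)}$. The case that applies can be computed from $r$ and a formula for $R$.

For example, fix $q\ge2$ and $r=\infty$. Landmarks reporting $\lfloor d/q\rfloor$ give a W[2]-complete problem. So do landmarks detecting only the differences $1,q,2q,\dots$. Landmarks reporting $d\bmod q$ give a problem that is NP-complete but FPT.

The next three results also hold for functions that depend on the graph.

**Theorem 4.** If $f$ contains a far-sighted rule, then $(f,\infty)$-DIS is W[2]-hard on connected graphs of bounded degree. Under ETH, it has no $g(k)|G|^{o(k)}$ algorithm for any computable $g$.

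**Theorem 5.** Let $f$ be sharp and let $r$ be arbitrary. Then $(f,r)$-DIS is NP-hard, and for some $c>0$ it is NP-hard to approximate within $c\log|G|$. Under ETH, it has no algorithm running in time $2^{o(|G|)}$ or $2^{o(k^2)}|G|^{O(1)}$.

**Theorem 6.** Every local problem has a bipartite planar local gadget in the sense of [3]. Consequently, every local problem is NP-hard on bipartite planar graphs.

For a rule, DIS is a Hitting Set problem with $O(|G|^2)$ sets: one for each vertex to dominate and one for each pair to distinguish. It thus belongs to NP and to W[2]. It can be solved in time $2^{O(|G|)}$ or $|G|^{O(k)}$, and approximated greedily within $O(\log|G|)$. With Theorem 3, this shows that for sharp semilinear rules our bounds on the exponents and on the approximation ratio are tight up to constant factors.

We now prove the remaining upper bounds.

**Proposition 7.** If $R$ is degenerate, then $(f_R,r)$-DIS is polynomial.

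*Proof.* Two vertices at a finite distance less than $t(R)$ can be distinguished only by themselves. If $\{0,s\}\notin R$ for some $1\le s<t(R)$, a graph with a solution therefore has no pair at distance $s$, so its components have diameter less than $s$. In both degenerate cases, a solution omits at most one vertex of each component.

Call a subset $X$ of a component *valid* if it is a solution for that component. Call it *full* if, in addition, every vertex $v$ of the component has some $w\in X$ with $\{d(w,v),\infty\}\in R$. A set is a solution exactly when its traces on all components are valid and at most one of them is not full. A component of order $h$ has only $h+1$ candidate traces, so an optimal choice is found in polynomial time. ∎

**Proposition 8.** It is decidable whether a semilinear rule $R$ is far-sighted. If $R$ is not far-sighted, or if $r<\infty$, then every graph with a solution of size $k$ has $2^{O(k)}$ vertices.

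*Proof.* Write the inequalities defining $R$ as $ai+bt\ge c$. Let $p$ be a multiple of all the moduli that exceeds every $|b|+|c|$. Put
$$E_1=\{(i,1):i\ge p\},\qquad E_2=\{(i,t):t\in\{p,2p,\dots\},\ i\ge pt\}.$$
Each inequality has a constant truth value on each of these sets. Indeed, if $a\ne0$, the sign of $a$ decides it. If $a=0$, it is constant for $t=1$ and constant for $t\ge p$. Hence membership in $R$ depends only on $i\bmod p$ within each set.

If $R$ meets both sets, it is far-sighted. If it misses one, Definition 3 fails for every parameter $p'$: take $t=1$ or $t=pp'$, and $i$ large. So $2p$ membership tests decide the question.

Let $X$ be a solution of size $k$. We refine the usual count of distance vectors [13].

Suppose that $r<\infty$ or that $R$ misses $E_1$. Then $X$ is $r'$-dominating for a constant $r'$. In the second case, this is because the ends of each edge must be distinguished and isolated vertices belong to $X$. If $v$ is within distance $r'$ of $w\in X$, then each $d(w',v)$ with $w'\in X$ has at most $2r'+1$ possible values. Thus $|G|\le k(2r'+1)^k$.

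Suppose now that $R$ misses $E_2$. Give each positive integer $i$ the color
$$\bigl(i\bmod p,\ \lfloor\log_{1+1/p}i\rfloor\bigr),$$
and give $\infty$ its own color. If $i<j$ have the same color, then $(i,j-i)\in E_2$, so $\{i,j\}\notin R$. Therefore the vertices outside $X$ have distinct vectors of colors of distances to $X$.

For $v\notin X$, let $w\in X$ be nearest to $v$, at distance $\Delta$. For $w'\in X$ in the same component, the triangle inequality and $d(w',v)\ge\Delta$ give
$$\tfrac12\max\{\Delta,d(w,w')\}\le d(w',v)\le2\max\{\Delta,d(w,w')\}.$$
Once $w$ and $\lfloor\log_2\Delta\rfloor$ are fixed, each coordinate thus has at most $c_0$ possible colors, where $c_0$ depends only on $p$. So $|G|\le k+k(1+\log_2|G|)c_0^k$, which implies $|G|\le2^{O(k)}$. ∎

Theorems 2 to 6 are proved in Section 4.

## 3 The Geometric Supports of the Reductions

### 3.1 The Torus Graphs

We write $|x|$ for the Euclidean norm on $\mathbb R^D$, $|x|_\infty$ for the maximum norm, and $e_1,\dots,e_D$ for the standard basis.

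Let $L=-L$ be a finite set of rational Euclidean unit vectors that contains this basis. It defines a norm
$$\|x\|=\max_{\ell\in L}\ \ell\cdot x,\qquad\text{with}\quad|x|_\infty\le\|x\|\le|x|.$$
The unit ball $\mathcal B$ is a rational polytope. Choose an integer $Q\ge2$ such that the lattice $\Lambda=\frac1Q\mathbb Z^D$ contains the vertices of $\frac1D\mathcal B$. For an integer $M\ge3$, let $\rho$ be the metric induced by $\|\cdot\|$ on the torus $\mathbb R^D/M\mathbb Z^D$.

**Definition 5 (torus graph).** An *$(L,Q,M)$-torus graph* has two kinds of vertices, each with a position on the torus.

- There is one *host* at each point of $\Lambda/M\mathbb Z^D$. It is adjacent to every other vertex at $\rho$-distance at most 1.
- Each *guest* lies in a *layer* $s\in\mathbb Z_M$, at a position $(s+\frac1{2Q},y)$ with $y\in\frac1Q\mathbb Z^{D-1}$. Several guests may share a position.

Edges between guests may be chosen freely, subject to one condition. Each must join a guest $x$ to a guest at position $x+e_1+\zeta$, where $\zeta\perp e_1$, $|\zeta|\le\frac14$ and $\|e_1+\zeta\|=1$. The first guest is then a *predecessor* of the second, which is its *successor*. A *forward path* always moves to a successor.

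**Lemma 1.** In a torus graph:

1. If $w$ is a host, then $d(w,x)=\lceil\rho(w,x)\rceil$ for every vertex $x$.
2. If a guest $y$ lies $s$ layers after a guest $x$, where $1\le s<M/2$, then $d(x,y)\ge s$. Equality holds exactly when a forward path of length $s$ leads from $x$ to $y$.

*Proof.* (1) Every edge has $\rho$-length at most 1, which gives the lower bound. For the upper bound we use a standard argument on dilated lattice polytopes (compare [5]).

Let $h=\lceil\rho(w,x)\rceil$. We may assume $h\ge1$, since no other vertex shares the position of a host. Lift the positions so that $x-w\in h\mathcal B$. By Carathéodory's theorem, $x-w=\sum_{j=0}^D\lambda_jg_j$, where the $g_j$ are vertices of $\frac1D\mathcal B$, $\lambda_j\ge0$ and $\sum\lambda_j=hD$.

As $\sum\lfloor\lambda_j\rfloor\ge(h-1)D$, we can remove $(h-1)D$ whole copies of the $g_j$ from this sum. Grouping them $D$ at a time gives $h-1$ steps in $\Lambda\cap\mathcal B$. The remainder lies in $\mathcal B$ and is the last step.

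(2) An edge changes the first coordinate by at most 1. Along a path of length at most $s$ from $x$ to $y$, the total change lies in $[-s,s]$ and is congruent to $s$ modulo $M$. It therefore equals $s$. So there are $s$ steps, each adding exactly 1, and the path is forward. ∎

**Definition 6 (test pair).** A *test pair* $(a,b)$ consists of two guests with the same position and the same successors, where $b$ has no predecessor.

**Lemma 2.** If $x\notin\{a,b\}$ resolves a test pair $(a,b)$, then every shortest path from $x$ to $a$ is forward, and $d(x,b)=d(x,a)+1$.

*Proof.* Every neighbor of $b$ is a neighbor of $a$, so $d(x,a)<d(x,b)$. By Lemma 1, each host is equidistant from $a$ and $b$. Hence no shortest path from $x$ to $a$ contains a host. The penultimate vertex $y$ of such a path is not adjacent to $b$, so it is a predecessor of $a$.

Put $\varepsilon=\frac1{2Q}\le\frac14$. If the path is not forward, it contains two guests $y',y''$ that are two steps apart and in the same layer. Then $\rho(y',y'')\le\frac12$, and the host at $y'+\varepsilon e_1$ is adjacent to both. This gives a shortest path through a host, a contradiction.

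Finally, write $a-y=e_1+\zeta$. The host at $y+\varepsilon e_1$ is adjacent to $y$. It is also adjacent to $b$, because
$$(1-\varepsilon)e_1+\zeta=(1-\varepsilon)(e_1+\zeta)+\varepsilon\zeta\in\mathcal B.$$
Thus $d(x,b)\le d(x,y)+2=d(x,a)+1$. ∎

### 3.2 A Bounded Set of Landmarks

We first choose a norm whose facets measure every vector of length at least 1 by an almost detectable amount.

**Lemma 3.** Let $p\ge1$, $D=4p+2$ and $\delta>0$. The set $L$ can be chosen so that:

1. every Euclidean unit vector is within Euclidean distance $\delta$ of $L$;
2. whenever $|z|\ge1$, there are $\ell\in L$ and $t\in\{1\}\cup\{p,2p,\dots\}$ with $|\ell\cdot z-t|\le\frac12$.

*Proof.* The points $\frac12(e_{2j-1}+e_{2j})$, for $j\in[2p+1]$, form a rational regular simplex with unit edges.

Given a unit vector $y$, choose a unit vector $y'\ne y$ orthogonal to none of these edges. The reflection exchanging $y$ and $y'$ gives a simplex with no edge orthogonal to $y$. This remains true after a small perturbation making the normal of the reflection rational, and the resulting simplex is rational.

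By compactness of the sphere, there are finitely many such simplices and a constant $c>0$ with the following property: for every $z$, one of them satisfies $|\ell\cdot z|\ge c|z|$ for all its edge vectors $\ell$. Put all their edge vectors, with both signs, into $L$. Add the vectors $\pm e_j$ and enough opposite pairs of rational unit vectors to make $L$ $\min\{\delta,c/2\}$-dense in the sphere. This gives (1).

If $1\le|z|\le1/c$, take a unit vector $y$ with $y\cdot z=1$. A vector $\ell\in L$ nearest to $y$ works with $t=1$.

If $|z|>1/c$, take the simplex associated with $z$. Among the $2p+1$ scalar products of its vertices with $z$, two are within $\frac12$ of each other modulo $p$. The corresponding edge $\ell$, suitably oriented, has $\ell\cdot z\ge1$ and $\ell\cdot z$ within $\frac12$ of a multiple of $p$. This multiple is positive. ∎

**Theorem 9.** Let $R$ be far-sighted. There are $D\ge6$, $L$, $Q$ and integers $\mu,\kappa$ with the following property. For every sufficiently large multiple $M$ of $\mu$, every $(L,Q,M)$-torus graph has a set $W$ of at most $\kappa$ hosts that $f_R$-distinguishes all pairs of vertices with different positions. Moreover, $Q\ge4$, and $\|e_1+\zeta\|=1$ whenever $\zeta\perp e_1$ and $|\zeta|\le1/Q$.

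*Proof.* Let $p$ be as in Definition 3, and put $D=4p+2$.

**The norm.** Take $L$ from Lemma 3. Then $\|x\|\ge(1-\delta)|x|$, and for $x\ne0$ any $\ell\in L$ attaining $\|x\|$ is within $\delta$ of $x/|x|$. We choose $\delta\le1/(8\sqrt D)$, depending only on $p$, so small that the following two facts hold.

**(F1)** If $|x|_\infty\le3M/8$, then $\rho(x,0)=\|x\|$.

Indeed, for $0\ne z\in M\mathbb Z^D$ we have $|x+z|^2\ge|x|^2+M^2/4\ge(1+1/D)|x|^2$. So it suffices that $(1-\delta)^2(1+1/D)\ge1$.

**(F2)** Let $z\ne0$, $y\perp z$, $|y|=|z|/(8\sqrt D)$ and $|h|\le\delta|z|$. Put $x^\pm=y\pm z/2+h$. Then $\|x^+\|$ and $\|x^-\|$ are at least $|z|/4$ and within a factor $1+\frac1{2p}$ of each other. Moreover, if $\ell,\ell'\in L$ attain these two norms respectively, they are linearly independent.

Indeed, for $h=0$ the vectors $x^\pm$ have equal Euclidean lengths, at least $|z|/2$. Their angle lies strictly between $0$ and $\pi$ and depends only on $D$. Adding $h$ and passing to $L$ changes relative lengths and directions by $O(\delta)$.

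**The landmarks.** Each $\ell\in L$ is the unique maximizer in the definition of $\|\ell\|$. So there is $\sigma\in(0,\frac14]$ such that
$$\|x\|=\ell\cdot x\quad\text{whenever }\ell\in L\text{ and }|x-\ell|\le\sigma.\tag{1}$$
Put $\eta=\sigma/(12p)$. For each linearly independent pair $\ell,\ell'\in L$, fix a rational vector $b_{\ell\ell'}$ with $\ell\cdot b_{\ell\ell'}=1$ and $\ell'\cdot b_{\ell\ell'}=0$.

Choose $Q\ge1/\sigma$ so that $\Lambda$ contains the vertices of $\frac1D\mathcal B$, all vectors $\ell/2$ and all $b_{\ell\ell'}$. The last assertion of the theorem now follows from (1). Put $\nu=|L|^2+1$, and choose integers
$$A\ge3p\max|b_{\ell\ell'}|\ \ (\ge3p),\qquad \mu\ge\frac{2\nu\sqrt D}{\delta\eta}.$$
Let $\Gamma=(M/\mu)\mathbb Z^D$. The set $W$ consists of the hosts within Euclidean distance $A$ of $\Gamma$. Its size is at most $\kappa=\mu^D(2AQ+1)^D$, which is independent of $M$.

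Let $u,v$ have different positions, lifted so that $z=u-v$ satisfies $|z|_\infty\le M/2$. By Definition 3, it suffices to find $t\in\{1\}\cup\{p,2p,\dots\}$, $i\ge pt$ and $w_0,\dots,w_{p-1}\in W$ with
$$\{d(w_s,u),d(w_s,v)\}=\{i+s,\ i+s+t\}\qquad(0\le s<p).\tag{2}$$

**Close pairs: $|z|\le\eta M$.** For $\ell\in L$, choose $g\in\Gamma$ within $\eta M$ of $u+M\ell/4$. For large $M$ and every host $w$ with $|w-g|\le A$, both $w-u$ and $w-v$ lie within $3\eta M\le\sigma M/4$ of $M\ell/4$. Lemma 1, (F1) and (1) give
$$d(w,u)=\lceil\ell\cdot(w-u)\rceil,\qquad d(w,v)=\lceil\ell\cdot(w-u)+\ell\cdot z\rceil.\tag{3}$$
Both distances are at least $3M/16$. We now choose $\ell$, $t$ and $w_0$ so that $d(w_0,v)-d(w_0,u)=t$.

If $|z|\ge1$, take $\ell$ and $t$ from Lemma 3. Two reals differing by at most $\frac12$ have equal ceilings either as they are or after adding $\frac12$ to both. So one of $w_0=g$ and $w_0=g+\ell/2$ works.

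If $|z|<1$, take a coordinate $j$ with $u_j\ne v_j$. These numbers belong to $\frac1{2Q}\mathbb Z$, so the closed interval between them meets $\frac1Q\mathbb Z$. After possibly exchanging $u$ and $v$, there are $\ell\in\{\pm e_j\}$ and $\xi\in\frac1Q\mathbb Z$ with $\ell\cdot v<\xi\le\ell\cdot u$. Choose $w_0=g+\lambda\ell$, with $\lambda\in\frac1Q\mathbb Z\cap[0,1)$, such that $\ell\cdot w_0-\xi$ is an integer. By (3), the difference is $t=1$.

In both cases $w_s=w_0+s\ell$ satisfies (2). Also $pt\le p(\eta M+1)\le3M/16\le i$ for large $M$.

**Distant pairs: $|z|>\eta M$.** Take $y$ as in (F2), and put $o=(u+v)/2+y$. If $|w-o|\le\delta|z|$, then $w-u$ and $w-v$ have maximum norm at most $M/4+M/16+M/16=3M/8$. Both (F1) and (F2) apply to them.

By the choice of $\mu$, the Euclidean ball of radius $\delta|z|/2$ around $o$ contains a cubic block of $\nu^D$ points of $\Gamma$. Consider the hyperplanes
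$$(\ell-\ell')\cdot(w-u)=0\quad\text{and}\quad(\ell-\ell')\cdot(w-v)=0\qquad(\ell\ne\ell'\in L).$$
There are fewer than $\nu$ of them. The unit normal of each has a coordinate of absolute value at least $1/\sqrt D$. Once $M/(\mu\sqrt D)>2A$, each line of the block in that coordinate direction has at most one point within distance $A$ of the hyperplane. Each hyperplane thus excludes at most $\nu^{D-1}$ points, and some point $g$ of the block is farther than $A$ from all of them.

On the Euclidean ball of radius $A$ around $g$, the norms of $w-u$ and $w-v$ are therefore attained by fixed vectors $\ell$ and $\ell'$. For large $M$ we have $A\le\delta|z|/2$, so these vectors are independent by (F2).

By symmetry, assume $i=d(g,u)\le j=d(g,v)$. Let $t$ be the least multiple of $p$ greater than $j-i$. The hosts
$$w_s=g+s\,b_{\ell\ell'}+\bigl(s+t-(j-i)\bigr)\,b_{\ell'\ell}$$
lie within distance $A$ of $g$ and satisfy (2). Finally, (F2) gives $i\ge\eta M/4$ and $t\le\frac i{2p}+1+p$. Hence $i\ge pt$ for large $M$. ∎

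## 4 On Providing Gadgets to Complete the Classification

We use four constructions. The first two are torus graphs encoding a Hitting Set instance $S_1,\dots,S_m\subseteq[n]$.

**Definition 7 (the long-range gadget).** Let $R$ be far-sighted with parameter $p$, and take the constants of Theorem 9. Choose $T$ with $n+m+p\le T<n+m+2p$ and $\{T,T+1\}\in R$. Choose $M>2T$ as in Theorem 9, with $M=O(n+m)$.

Form a digraph on $[n]\times[m]\times\{0,1\}$ with a loop at every node and with the following arcs, whenever both ends exist:

- $(\omega,j,0)\to(\omega,j+1,0)$;
- $(\omega,j,1)\to(\omega+1,j,1)$;
- $(\omega,j,0)\to(\omega,j,1)$, provided $\omega\in S_j$.

For each node $\xi$ and each $0\le s\le T$, create a guest $(s,\xi)$ at position $(s+\frac1{2Q},\xi/Q,0,\dots,0)$. For each $s<T$ and each arc or loop $\xi\to\xi'$, make $(s,\xi)$ a predecessor of $(s+1,\xi')$. These edges are allowed by the last assertion of Theorem 9. Finally, put $a_j=(T,(n,j,1))$, and add a guest $b_j$ at the same position, with no guest neighbor.

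**Definition 8 (the short-range gadget).** Fix $i\ge1$. Take $D=2$, $L=\{\pm e_1,\pm e_2\}$, $Q=2$ and $M=2i+1$. All guests of layer $s$ have position $(s+\frac14,0)$. Let $\beta$ be the least positive integer with $2^\beta\ge in+2m+M^2\beta$, so that $\beta=O(\log(n+m))$. The guests are as follows.

- Each element $\omega$ has a *wire*, which is a forward path $\omega^0,\dots,\omega^{i-1}$ in layers $0,\dots,i-1$.
- Each set $S_j$ has guests $a_j,b_j$ in layer $i$. The predecessors of $a_j$ are the $\omega^{i-1}$ with $\omega\in S_j$.
- Each $(s,h)\in\mathbb Z_M\times[\beta]$ has a *probe*. It consists of a forward path $c^1,\dots,c^{2i}$ in layers $s+1,\dots,s+2i$, and of a guest $\bar c$ in the layer of $c^{2i}$. Its *center* is $c^i$.

Label the guests with words of $\{0,1\}^\beta$. The two members of each pair $(a_j,b_j)$ or $(c^{2i},\bar c)$ share a label, and labels are otherwise distinct. In the probe $(s,h)$, the predecessors of $c^1$ are the guests of layer $s$ whose $h$-th bit is 1. There are no other guest edges, so all these pairs are test pairs.

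**Definition 9 (the product gadget).** Fix $i\ge1$ and $t\ge2$. Let $F$ be a graph with at least two vertices, one of which is adjacent to all others. Form $F^+$ by adding a clique $\{v':v\in V(F)\}$ and the edges $vv'$. Let $K$ be the complete graph on $V(F)$. With powers taken for the Cartesian product, put $J=F^+\square K^{t-2}$. The gadget is $J\,\square\,K_4^{\,i}$.

**Definition 10 (the universal local gadget).** Fix a finite $r$. Let $\Theta$ consist of two vertices joined by three internally disjoint paths of length $2r+2$. Obtain $H$ by attaching a pendant path of length $r$ to every vertex of $\Theta$. Put $C=V(\Theta)$. Fix a branch vertex $x$ of $\Theta$, and let $B$ consist of two of its neighbors in $\Theta$.

These constructions have the following properties.

**Proposition 10.** If $f$ contains the far-sighted rule $R$ and $r=\infty$, the long-range gadget $G$ satisfies
$$\tau\le\operatorname{opt}(G)\le\tau+\kappa.$$

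*Proof.* Given a hitting set $Y$, take $W$ from Theorem 9 together with the guests $x_\omega=(0,(\omega,1,0))$ for $\omega\in Y$. This set is $\infty$-dominating, since $G$ is connected. The only pairs sharing a position are the test pairs $(a_j,b_j)$, so $W$ distinguishes all other pairs.

Let $\omega\in Y\cap S_j$. The digraph has a walk of length at most $n+m$ from $(\omega,1,0)$ to $(n,j,1)$, and loops extend it to length $T$. Lemma 1 gives $d(x_\omega,a_j)=T<d(x_\omega,b_j)$, and Lemma 2 gives $d(x_\omega,b_j)=T+1$. Hence $x_\omega$ distinguishes the pair.

Conversely, map each guest $(s,(\omega,j,0))$ to $\omega$. Map $b_j$ and each guest $(s,(\omega,j,1))$ to a fixed element of $S_j$. By Lemma 2, a vertex resolving $(a_j,b_j)$ is $b_j$ or has a forward path, possibly trivial, to $a_j$. By the definition of the arcs, its image lies in $S_j$. The guests of any solution therefore map onto a hitting set. ∎

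**Proposition 11.** If $f$ contains $\{\{i,i+1\}\}$ and $r$ is arbitrary, the short-range gadget $G$ has $O(n+m)$ vertices and satisfies
$$\tau+M\beta\le\operatorname{opt}(G)\le\tau+M\beta+4M^2.$$
Any solution yields, in polynomial time, a hitting set that is no larger.

*Proof.* There are $4M^2$ hosts and $in+2m+M^2\beta$ guests.

The diameter is at most $i+1$. For a pair containing a host, this follows from Lemma 1 and $\rho\le i+\frac12$. For two guests, one of the hosts at $\rho$-distance $\frac14$ from the first is at $\rho$-distance at most $i$ from the second.

Given a hitting set $Y$, take all hosts, all probe centers, and the guests $\omega^0$ with $\omega\in Y$. This set is 1-dominating. We show that it sees every pair $u,v$ at distances $\{i,i+1\}$.

*Different positions.* Consider a coordinate in which $u$ and $v$ differ. For $\lambda\in\frac14\mathbb Z$, the multiples of $\frac12$ at distance greater than $i$ from $\lambda$ on the circle $\mathbb R/M\mathbb Z$ form one point or two consecutive points, centered at $\lambda+M/2$. They therefore determine $\lambda$. So, up to exchanging $u$ and $v$, we can choose this coordinate of a host $w$ at distance more than $i$ from that of $v$ and at most $i$ from that of $u$. Choose the other coordinate of $w$ at a distance in $(i-1,i]$ from that of $u$. Then $d(w,u)=i$ and $d(w,v)=i+1$.

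*Same layer $s$, labels differing in bit $h$.* The forward paths of length $i$ that end at the center of probe $(s,h)$ start exactly at the guests of layer $s$ whose $h$-th bit is 1. Lemma 1 and the diameter bound show that this center sees the pair at distances $i$ and $i+1$.

*Test pairs.* In the same way, $c^i$ handles $(c^{2i},\bar c)$, and $\omega^0$ handles $(a_j,b_j)$ when $\omega\in Y\cap S_j$.

Conversely, by Lemma 2 and the diameter bound, a vertex resolving a test pair $(a,b)$ is $b$ or has a forward path of length at most $i$ to $a$. A solution must therefore meet $\{c^i,\dots,c^{2i},\bar c\}$ in each of the $M\beta$ probes. For each $j$, it must also contain $a_j$, $b_j$ or a vertex on the wire of an element of $S_j$. Discard hosts and probes, map each wire to its element, and map $a_j,b_j$ into $S_j$. The result is a hitting set, smaller than the solution by at least $M\beta$. ∎

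**Proposition 12.** Let $R$ be non-degenerate of resolution $t\ge2$, and let $\{i,i+t\}\in R$ with $i\ge1$. For $(f_R,r)$-DIS, the product gadget $G$ satisfies
$$\alpha(F)\le|G|-\operatorname{opt}(G)\le2\cdot4^i\,\alpha(F).$$

*Proof.* Call a graph *$h$-extendable* if it has diameter $h$ and, for all vertices $u,v$, some $w$ satisfies $d(w,u)=h-d(u,v)$ and $d(w,v)=h$.

The graph $F^+$ is 2-extendable. The cases $d(u,v)\in\{0,2\}$ are immediate. If $u,v$ are adjacent on the same side, take the mate of $u$. If they are mates, take a neighbor of $u$ on its own side. The clique $K$ is 1-extendable, and the parameter adds under products. Thus $J$ is $t$-extendable.

The vertices outside a solution are pairwise at distance at least $t$. Within each of the $4^i$ copies of $J$, their $F^+$-coordinates are therefore distinct and independent. Since $\alpha(F^+)\le\alpha(F)+1$, the upper bound follows.

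Conversely, let $I$ be independent in $F$, and write $\mathbf 4=(4,\dots,4)\in[4]^i$. The set $U=\{((v,\dots,v),\mathbf 4):v\in I\}$ has pairwise distances $t$. We claim that its complement is a solution. It is 1-dominating. It contains an end of each pair at distance $s<t$, and $\{0,s\}\in R$.

Now let $(u,x),(v,y)\in V(J)\times[4]^i$ be at distance at least $t$. Put $h=t-d_J(u,v)$, so that $x$ and $y$ differ in at least $h$ coordinates. If $x\ne y$, we may assume $x\ne\mathbf 4$. Choose $w$ with $d_J(w,u)=h$ and $d_J(w,v)=t$. Let $z$ agree with $x$ in $h$ coordinates where $x$ and $y$ differ. In every other coordinate, let $z$ differ from $x$, $y$ and $\mathbf 4$. Then $z\ne\mathbf 4$, so $(w,z)\notin U$. Its distances to the two vertices are $h+(i-h)=i$ and $t+i$. ∎

We recall the gadget conditions of [3]. A *$B$-extension* of $H$ is a connected graph containing $H$ as an induced subgraph, in which every outside vertex has neighborhood $B$ or $\emptyset$ in $H$. The triple $(H,B,C)$ is a *local gadget* if, in every $B$-extension:

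- $C$ distinguishes each vertex of $H$ from every other vertex;
- $C$ distinguishes the outside neighbors of $B$ from the other outside vertices;
- $C$ $r$-dominates $H$ and the outside neighbors of $B$;
- every solution has at least $|C|$ vertices in $H$;
- $C$ has a vertex at each distance $0,\dots,r-1$ from $B$.

It is *bipartite* if adding one vertex with neighborhood $B$ gives a bipartite graph. It is *planar* if adding two such vertices gives a planar graph.

**Proposition 13.** The triple of Definition 10 is a bipartite planar local gadget for every $r$-local problem.

*Proof.* The two vertices of $B$ are at distance two and lie on a common face. This gives bipartiteness and planarity, and shows that extensions preserve distances within $H$.

Call the set of vertices of $C$ within distance $r$ of $v$ the *trace* of $v$. By locality, vertices with different traces are distinguished.

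A vertex at depth $j\in\{0,\dots,r\}$ on the pendant path of $c$ has as trace the ball of $\Theta$ with center $c$ and radius $r-j$. This ball induces a tree with center $c$ and diameter $2(r-j)$. These traces are thus non-empty and distinct.

An outside vertex at distance $j\ge1$ from $B$ has an empty trace if $j>r$. Otherwise its trace is the set $B_h$ of vertices of $\Theta$ within distance $h=r-j$ of $B$. The sets $B_0,\dots,B_{r-1}$ are non-empty and distinct, and none is one of the balls above. Indeed, $B_0$ is disconnected. For $h\ge1$, the set $B_h$ induces a tree with center $x$ and diameter $2h+2$, but it misses the vertex at distance $h+1$ from $x$ on the third path.

This proves the first three conditions, and the fifth is immediate. For the fourth, the tip of each pendant path can be $r$-dominated only from that path or its root. These $|C|$ sets are disjoint. ∎

We can now prove the main theorems. Taking $q$ disjoint copies of a Hitting Set instance multiplies $\tau$ by $q$, which absorbs the additive constants.

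*Proof of Theorem 4.* Apply Proposition 10 to $\kappa+1$ copies of the instance. The original instance has $\tau\le k$ if and only if $\operatorname{opt}(G)\le(\kappa+1)k+\kappa$. Since $D$ and $Q$ are constants, $G$ is built in polynomial time. Its degree is bounded, since all positions lie in $\frac12\Lambda$ and each carries at most two vertices. Theorem 1(1) concludes. ∎

*Proof of Theorem 5.* Put $\kappa=4(2i+1)^2$, and apply Proposition 11 to $\kappa+1$ copies of the instance. Then $\tau\le k$ if and only if
$$\operatorname{opt}(G)\le k'=(\kappa+1)k+M\beta+\kappa.$$
Here $|G|=O(n+m)$ and $k'=O(k+\log(n+m))$. This gives NP-hardness, and items (3) and (4) of Theorem 1 give the two ETH bounds.

For approximation, use $n+m$ copies instead. Then $|G|=O((n+m)^2)$ and $\operatorname{opt}(G)=O((n+m)\tau)$. A $\gamma$-approximate solution yields a hitting set of size $O(\gamma\tau)$ in one of the copies. Theorem 1(2) concludes. ∎

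*Proof of Theorem 2.* Proposition 7 handles degenerate rules, and Theorem 5 handles resolution 1. For the remaining rules we use the following result of Arora and Safra [1]: for every constant $c$, it is NP-hard to distinguish $\alpha(F)\ge k$ from $\alpha(F)<k/c$. Adding a vertex adjacent to all others does not change $\alpha(F)$. With $c=2\cdot4^i$, Proposition 12 reduces this problem to deciding whether $\operatorname{opt}(G)\le|G|-k$. ∎

*Proof of Theorem 3.* Theorem 4 gives hardness, and membership in W[2] was noted in Section 2.3. In the other cases, Proposition 8 lets us reject every graph above a bound $2^{O(k)}$ on the order. Trying all sets of at most $k$ vertices then takes time $2^{O(k^2)}$. The same proposition gives decidability. ∎

*Proof of Theorem 6.* Proposition 13 gives the gadget. By [3], a local problem with a bipartite planar local gadget is NP-hard on bipartite planar graphs. ∎

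## 5 Conclusion

Non-locality alone does not make an identification problem W[2]-hard. For semilinear rules, a landmark must detect, at large distances, both unit differences and the multiples of some integer. These two abilities also suffice when the domination radius is infinite.

Beyond semilinear rules, Theorem 4 gives only a sufficient condition for W[2]-hardness. Is there still a dichotomy for arbitrary rules that depend only on the difference of the two distances? Also, our torus graphs are far from planar, and Theorem 6 covers only local problems. Which rules remain NP-hard on planar graphs?

## References

1. S. Arora, S. Safra. Probabilistic checking of proofs: a new characterization of NP. *J. ACM* 45, 1998.
2. A. Banik, P. K. Patra, A. A. Rescigno, A. Sahu. Identifying codes kernelization limitations. arXiv:2511.21067.
3. F. Barbero, L. Isenmann, J. Thiebaut. On the Distance Identifying Set meta-problem and applications to the complexity of identifying problems on graphs. IPEC 2018; arXiv:1810.03868.
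4. T. Benoit. Metric Dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133.
5. W. Bruns, J. Gubeladze, N. V. Trung. Normal polytopes, triangulations, and Koszul algebras. *J. Reine Angew. Math.* 485, 1997.
6. M. R. Cappelle, G. C. M. Gomes, V. F. dos Santos. Parameterized algorithms for locating-dominating sets. arXiv:2011.14849.
7. D. Chakraborty, F. Foucaud, D. Majumdar, P. Tale. Tight (double) exponential bounds for identification problems: Locating-Dominating Set and Test Cover. ISAAC 2024; arXiv:2402.08346.
8. I. Charon, O. Hudry, A. Lobstein. Minimizing the size of an identifying or locating-dominating code in a graph is NP-hard. *Theoret. Comput. Sci.* 290, 2003.
9. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. System Sci.* 72, 2006.
10. R. G. Downey, M. R. Fellows. *Parameterized Complexity*. Springer, 1999.
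11. S. Hartung, A. Nichterlein. On the parameterized and approximation hardness of Metric Dimension. CCC 2013; arXiv:1211.1636.
12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63, 2001.
13. S. Khuller, B. Raghavachari, A. Rosenfeld. Landmarks in graphs. *Discrete Appl. Math.* 70, 1996.
14. S. Li, M. Pilipczuk. Hardness of Metric Dimension in graphs of constant treewidth. arXiv:2102.09791.
15. R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
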